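# Confidence Sets for Physical Calibration Parameters without a Prior on the Discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider inference on the physical parameter of an imperfect computer model. Such inference is generally thought to require a correct prior for the discrepancy function. We show that this prior can be removed from the Kennedy–O'Hagan model. Adding the output of placebo computer models to the field data turns any estimator into a confidence set. If the computer model is drawn from its emulator prior independently of the discrepancy and noise, the set has finite-sample coverage for every discrepancy and every noise. A second version applies to any fixed computer model when the unknown law of the errors has a known symmetry. For every discrepancy prior, the radius can be bounded by twice a high quantile of the error of an oracle that knows the prior and calibrates two computer models at once. With a reciprocal scaling function in place of the exponential one in the scaled Gaussian stochastic process, the set adapts to the realized discrepancy. For a periodic Matérn emulator of smoothness $\nu$ and a discrepancy of unknown smoothness $s>\nu-d/2$ in $d$ inputs, the radius has the minimax order $n^{-1/2+\nu/(2s+d)}$. No estimator is uniformly consistent when $s<\nu-d/2$.

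## 1. Introduction

A computer model is often calibrated because its parameters matter in themselves. One example is the depth of a magma chamber, which Gu and Wang [9] estimate from ground deformation. Suppose that the field data follow
$$
y^F(\mathbf x_i)=f^M(\mathbf x_i,\theta^*)+\delta(\mathbf x_i)+\epsilon_i,\qquad i=1,\dots,n,
$$
where $f^M$ is the computer model, $\theta^*\in\Theta$ is the physical value of its parameter, $\delta$ is the discrepancy function and $\epsilon_i$ is noise. In vector form,
$$
y=f(\theta^*)+e, \tag{1.1}
$$
where $e\in\mathbb R^n$ collects the discrepancy and the noise.

If $f^M$ and $\delta$ are both arbitrary, every $\theta$ explains the data equally well, because $\delta$ can absorb $f^M(\cdot,\theta^*)-f^M(\cdot,\theta)$. This is the identifiability problem. Existing approaches either change the target or add knowledge about $\delta$. We review them in Sections 1.1 and 1.2.

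### 1.1. $L_2$ and S-GaSP calibration

Tuo and Wu [20] replace $\theta^*$ by the minimizer $\theta_{L_2}$ of the $L_2$ distance between the computer model and the reality. Bayesian procedures for this target are given in [17, 21]. Confidence sets for a best-fitting parameter, under a bound on the discrepancy, are given in [18].

The scaled Gaussian stochastic process (S-GaSP) of [9] multiplies a Gaussian prior for $\delta$ by an exponential function of its squared $L_2$ norm. The choice of the scaling parameter $\lambda$ was left open there, and a suitable sequence of values gives convergence to $\theta_{L_2}$ [10]. These methods make the computer model fit well. In general, however, $\theta_{L_2}\ne\theta^*$, and the difference does not shrink with $n$.

### 1.2. GaSP calibration

Kennedy and O'Hagan [13] assign independent Gaussian stochastic process (GaSP) priors to $f^M$ and $\delta$. Brynjarsdóttir and O'Hagan [3] argue that learning a physical parameter requires realistic prior information about $\delta$. Recent methods also supply such information, by prescribing averages of $\delta$ [15] or by simulating discrepancies from an assumed mechanism [4].

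The two priors differ in one important respect. The computer model can be run, so its prior can be checked. The discrepancy is never observed on its own.

The closest positive results concern a linear model in spatial statistics. Datta and Stein [7] show that the slope of a regression on a Gaussian field is consistently estimable if the smoothness of that field exceeds the smoothness of a Gaussian confounder by less than $d/2$. They allow some dependence between the two fields. Huang [12] treats other domains and the boundary case. The same threshold appears in Section 4.

### 1.3. Our contribution

We judge a confidence set for $\theta^*$ by two criteria.

- It should have the stated coverage at every sample size, whatever the discrepancy.
- It should be about as small as if the law of the discrepancy were known.

We show that both can be met for nonlinear computer models and arbitrary designs. From [13] we keep the prior on the computer model and its independence of the discrepancy.

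Theorem 2.1 reduces inference under an arbitrary discrepancy to point estimation with two computer models. It requires neither Gaussianity nor smoothness. Theorem 2.5 gives an explicit set whose radius is governed by the realized discrepancy, and Theorem 2.7 compares this radius with a lower bound for the oracle. Theorem 2.6 covers a fixed, arbitrary computer model and a Gaussian discrepancy with unknown spectrum. We know of no earlier confidence set for a physical calibration parameter that is valid for all discrepancies and shrinks at the optimal rate.

Several ingredients are borrowed. Placing the randomness on the regressors is the idea of model-X inference [5] and of random codes for unknown noise [14]. Our coverage proof uses the pairwise comparison argument of the jackknife+ [2], which Guan [11] applied to linear regressions augmented with permuted covariates. Sign changes give exact regions for linear regression in [6]. Injecting a known signal is also a familiar informal check in experimental science.

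Section 2 contains the construction and the main results. Section 3 extends them to slow computer models, Section 4 gives examples, and Section 5 concludes.

## 2. Calibration by placebo computer models

We define the confidence set in Section 2.1 and explain how to generate placebos in Section 2.2. Section 2.3 introduces the estimator, Section 2.4 bounds the size of the set, and Section 2.5 compares it with the oracle. All proofs are in Appendix A.

### 2.1. The placebo confidence set

Let $(\Theta,\rho)$ be a compact metric space with closed balls $B(\theta,h)$, and let $\pi$ be a prior on $\Theta$. Computer models are continuous maps from $\Theta$ to $\mathbb R^n$. Put $(f_0,\theta_0)=(f,\theta^*)$. *Placebos* are pairs $(f_j,\theta_j)$, $j=1,\dots,J$, generated by the analyst so that the following holds.

**(P)** The pairs $(f_0,\theta_0),\dots,(f_J,\theta_J)$ are exchangeable and jointly independent of $e$.

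A *two-model estimator* $T(w,g,g')$ receives two computer models $g,g'$ and data $w=g(\theta)+g'(\theta')+e$, and returns an estimate of $\theta$. It may use fresh random numbers at each call.

For each $j$, add the placebo output to the data and estimate both parameters:
$$
y_j=y+f_j(\theta_j),\qquad \hat\theta_j=T(y_j,f_0,f_j),\qquad R_j=\rho\big(T(y_j,f_j,f_0),\theta_j\big).
$$
The error $R_j$ is observable because $\theta_j$ is known. The placebo confidence set is
$$
C=\bigcup_{j=1}^J B(\hat\theta_j,R_j). \tag{2.1}
$$

**Theorem 2.1 (Coverage and size).** *Assume (P). For every estimator $T$, every $e$ and every $h\ge0$,*
$$
P(\theta^*\in C\mid e)\ge 1-\frac1{J+1},\qquad 
P\big(C\not\subset B(\theta^*,2h)\mid e\big)\le 2J\,P\big(\rho(\hat\theta_1,\theta^*)>h\mid e\big).
$$

Nineteen placebos therefore give 95% coverage. The estimator may be a GaSP or S-GaSP posterior mean with estimated hyperparameters. A wrong discrepancy prior can enlarge the set, but it cannot invalidate it.

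The theorem also bounds the cost of requiring coverage for every discrepancy. Let the pairs in (P) be independent, and let $\mu$ be any law of $e$. We define two quantities.

- $h_1(\alpha,\beta)$ is the infimum of those $h$ for which some set has coverage at least $1-\alpha$ for every fixed $e$ and, under $\mu$, has diameter at most $h$ with probability at least $1-\beta$.
- $h_2(\gamma)$ is the infimum of those $h$ for which some two-model estimator, allowed to know $\mu$, has error at most $h$ with probability at least $1-\gamma$.

**Corollary 2.2 (Cost of dropping the prior).** *For every $\mu$ and all $\alpha,\beta\in(0,1)$,*
$$
h_1(\alpha,\beta)\le4\,h_2(\alpha\beta/2).
$$
*Conversely, if $\Theta$ is finite, then $h_2(\beta+|\Theta|\alpha)\le h_1(\alpha,\beta)$.*

So at high confidence levels the second model cannot be avoided: any set that is valid for all discrepancies also solves the two-model problem.

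### 2.2. Generating placebos

Our main setting is an emulator with a product covariance, as in [9].

**(E)** The computer model is a zero-mean GaSP, independent of $e$, with known covariance $\sigma_M^2c^x(\mathbf x,\mathbf x')c(\theta,\theta')$. The matrix $\mathbf R=(c^x(\mathbf x_i,\mathbf x_l))$ is invertible, and $\rho^2(\theta,\theta')=c(\theta,\theta)+c(\theta',\theta')-2c(\theta,\theta')$.

Under (E), choose an $m\times n$ matrix $A$ with $\sigma_M^2A\mathbf RA^T=I_m$, and put
$$
G(\theta)=Af(\theta),\qquad z=Ae .
$$
The coordinates of $G$ are independent GaSPs with covariance $c$. We then apply Section 2.1 to the model $Ay=G(\theta^*)+z$. An emulator mean with values in a known subspace is removed by choosing $A$ to annihilate that subspace.

**Lemma 2.3 (Three constructions).** *Condition (P) holds in each of the following cases.*

1. *Random computer model. Suppose that $f$, $\theta^*\sim\pi$ and $e$ are independent. Take the placebos to be independent copies of $(f,\theta^*)$.*
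2. *Fixed parameter. Assume (E), and suppose that $c$ extends to the covariance of a continuous stationary process on a torus $\mathbb T\supset\Theta$. Let $\theta^*$ be arbitrary. Extend $G$ to $\mathbb T$ by conditional simulation, draw $V$ uniformly on $\mathbb T$, and replace $(G,\theta^*)$ by $(G(\cdot-V),\theta^*+V)$. Then use the first construction with $\pi$ uniform on $\mathbb T$.*
3. *Fixed computer model. Let $f$ be arbitrary and let $\theta^*\sim\pi$ be independent of $e$. Suppose that the law of $e$ is invariant under a compact group of orthogonal matrices. Draw $U_0,\dots,U_J$ independently from its Haar measure and $\theta_1,\dots,\theta_J$ independently from $\pi$. Replace $(y,e)$ by $(U_0y,U_0e)$ and put $f_j=U_jf$.*

In the second construction, $\mathbb T$ takes the place of $\Theta$, the set is shifted back by $V$, and coverage holds for each $\theta^*$ and each $e$. It applies to product Matérn correlations on a rectangle. Indeed, a Matérn correlation agrees on any bounded interval with a periodic positive definite function [1, Theorem 2.3]. We use the smallest period of that function, so that $\rho$ is a metric on $\mathbb T$.

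In the third construction, coverage is averaged over $e$ and $\theta^*$. Cyclic shifts cover every stationary law on a periodic grid. Sign changes in a given orthonormal basis cover every centered Gaussian law with those eigenvectors. For a given correlation matrix, this includes the GaSP and the S-GaSP discretized at the design points, with all variances and all values of $\lambda$.

### 2.3. Choice of the scaling function

A possibly improper prior density $q$ for $z$ gives the likelihood $L(\theta)=q(Ay-G(\theta))$. The next lemma identifies the priors under which no discrepancy favors a wrong parameter on average.

**Lemma 2.4 (Priors that are valid for every discrepancy).** *Assume (E), with $\Theta$ connected and not a single point. Let $q:\mathbb R^m\to(0,\infty]$ be lower semicontinuous and locally integrable. Then $\mathrm E L(\theta)\le L(\theta^*)$ for all fixed $\theta,\theta^*$ and $e$ if and only if $q$ is superharmonic. In that case*
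$$
P\Big(L(\theta^*)\ge\alpha\int L\,d\pi\Big)\ge1-\alpha
$$
*for all $\theta^*$ and $e$. No integrable $q$ satisfies these equivalent conditions.*

In particular, no GaSP or S-GaSP prior satisfies them, whatever the value of $\lambda$. Superharmonic priors are classical in shrinkage estimation [19], and the displayed bound is the usual one for an e-value [8].

The lemma suggests a power law in place of exponential scaling. Split the $m$ coordinates into consecutive blocks of a fixed size $k\ge6$, discarding any remainder, and write $r_b$ for block $b$ of a vector $r$. We use
$$
q(r)=\prod_b\|r_b\|^{-2}. \tag{2.2}
$$
This density is superharmonic, and it has no variance, range or scaling parameter. Products of powers of blockwise residual sums also arise in the common mean problem of [16].

From now on, $T(w,g,g')$ is the first component of one draw from the posterior
$$
\Pi(d\theta,d\theta')\propto q\big(A\{w-g(\theta)-g'(\theta')\}\big)\,\pi(d\theta)\,\pi(d\theta'). \tag{2.3}
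$$
We assume that $z_b\ne0$ for all $b$. This holds almost surely when the noise has a density.

### 2.4. Size of the confidence set

Suppose that for some $p\ge1$ and $\Lambda\ge1$,
$$
\pi(B(\theta,th))\le(\Lambda t)^p\,\pi(B(\theta,h))\qquad\text{for all }\theta\in\Theta,\ h>0,\ t\ge1. \tag{2.4}
$$
This holds for the uniform prior on a $p$-dimensional rectangle or torus when $\rho$ is equivalent to the Euclidean distance. The product Matérn correlation with smoothness $5/2$ is an example. Define
$$
v_b=\frac{\|z_b\|^2}k,\qquad N(h;v)=\sum_b\frac{h^2}{h^2+v_b},\qquad K=3p\log_2(10\Lambda)+3\log_2\frac{3J}\beta .
$$
Roughly, $N(h;v)$ counts the blocks in which a parameter change of size $h$ exceeds the error.

**Theorem 2.5 (Adaptation to every discrepancy).** *Assume (E) and (2.4), use the first or second construction, and let $\beta\in(0,1)$.*

(a) *For every fixed $e$ and every $h$ with $N(h;v)\ge K$,*
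$$
P\big(C\subset B(\theta^*,4h)\big)\ge1-\beta .
$$

(b) *If $e$ is random and $N(h;\mathrm Ev)\ge K/\beta$, the same event has probability at least $1-2\beta$.*

The procedure uses neither $v$ nor $h$. Part (b) allows any mean and any dependence among the coordinates of $e$.

Now let the computer model be fixed and let $\rho$ be any metric. Let the rows of $A$ be members of an orthonormal basis, and use the third construction with sign changes in that basis. Suppose that $e$ is centered Gaussian with these eigenvectors, so that the $z_i$ are independent with unknown variances $\tau_i>0$. Let $\bar\tau_b$ be the largest variance in block $b$. With $\Delta=A\{f(\theta)-f(\theta')\}$, put
$$
\bar D(\theta,\theta')=\sum_i\frac{\Delta_i^2}{\tau_i},\qquad D(\theta,\theta')=\sum_b\min\Big\{1,\frac{\|\Delta_b\|^2}{\bar\tau_b}\Big\},
$$
$$
\omega(t)=\sup\{\rho(\theta,\theta'):D(\theta,\theta')\le t\},\qquad \Gamma=-\log\inf_\theta\int e^{-\bar D(\theta,\theta')}\pi(d\theta').
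$$

**Theorem 2.6 (Fixed computer model).** *In this setting the coverage is at least $J/(J+1)$ for all variances. If the variances within each block differ by a factor of at most $\kappa$, and $k\ge40\kappa^2$, then with probability at least $1-\beta$,*
$$
C\subset B\Big(\theta^*,\,2\,\omega\big(8(k+1)\{\Gamma+\log(2J/\beta)\}\big)\Big).
$$

Here $\bar D$ is the squared Mahalanobis distance available to an oracle that knows the spectrum. Apart from constants, the bound differs from the oracle's two-point modulus in two ways. The contribution of each block is capped at one. The level also includes $\Gamma$, which is $O(\log n)$ for a uniform prior on a fixed rectangle if $\bar D\le n^{O(1)}\|\theta-\theta'\|^2$. For example, if $M>t$ blocks satisfy $\|\Delta_b\|^2/\bar\tau_b\ge a\rho^2(\theta,\theta')$, then $\omega(t)\le\{t/(aM)\}^{1/2}$.

### 2.5. Comparison to the oracle GaSP calibration

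We return to (E). Let $\Sigma$ be any positive definite matrix, let $\tau_1\le\dots\le\tau_n$ be the eigenvalues of $(\sigma_M^2\mathbf R)^{-1}\Sigma$, and put
$$
\mathcal I_l=\sum_{i>l}\tau_i^{-1}.
$$
Then $\mathcal I_0$ is the expected information about $\theta^*$, measured in the metric $\rho$, when $e\sim N(0,\Sigma)$ and $\Sigma$ is known.

**Theorem 2.7 (Oracle comparison).** *Assume (E).*

(a) *Suppose that $\Theta$ contains a Euclidean ball of radius $r_0$ in $\mathbb R^p$ on which $a^{-1}\|\theta-\theta'\|\le\rho(\theta,\theta')\le a\|\theta-\theta'\|$. If $e\sim N(0,\Sigma)$, then every estimator based on $y$, $f$ and $\Sigma$ satisfies*
$$
\sup_{\theta^*}P\bigg(\rho(\hat\theta,\theta^*)\ge\frac1{16a}\min\Big\{r_0,\sqrt{\frac p{2a^2\mathcal I_0}}\Big\}\bigg)\ge\frac12 .
$$

(b) *In the setting of Theorem 2.5, choose $A$ with $A\Sigma A^T=\mathrm{diag}(\tau_1,\dots,\tau_n)$, and suppose that $l=k(\lceil2K/\beta\rceil+1)<n$. If $\mathrm E ee^T\preceq\Sigma$, then with probability at least $1-2\beta$,*
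$$
C\subset B\Big(\theta^*,\,4\sqrt{2kK/(\beta\mathcal I_l)}\Big).
$$

For fixed $J,\beta,k,a$ and $\Lambda$, both bounds have order $\sqrt{p/\mathcal I_0}$, provided this quantity is small and $\mathcal I_l\asymp\mathcal I_0$. The last condition says that the information is not concentrated in $O(p)$ directions. In that case, giving up the discrepancy prior costs only a constant factor. The set uses the eigenvectors and their order, but not the values $\tau_i$. It remains valid if the eigenvectors are wrong.

## 3. Calibration for slow computer models

Suppose that the computer model has been run only at the field inputs crossed with a fixed finite subset of $\Theta$. Let $\hat G(\theta)$ be the conditional mean of $G(\theta)$ given these runs. Let $\varepsilon^2$ be the maximum over $\Theta$ of the conditional variance of one coordinate.

Simulate each placebo at the same finite set and at $\theta_j$. Form $y_j$ as before, and replace both computer models in (2.3) by their conditional means. No further runs of the real code are needed.

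**Theorem 3.1 (Emulated computer model).** *Assume (E) and (2.4), and use the first construction. For every $e$, the resulting set has coverage at least $J/(J+1)$. If $h\ge2\varepsilon$ and $N(h;v)\ge24K$, then $P(C\subset B(\theta^*,4h))\ge1-2\beta$.*

## 4. Examples

In this section $\Theta$ is a rectangle, $c$ is a product Matérn correlation with smoothness $5/2$, and the noise is i.i.d. $N(0,\sigma_0^2)$ with $\sigma_0>0$. We assume (E) and use the second construction with fixed $J$ and $k$. Coverage therefore holds for every $\theta^*$, every $\delta$ and every $n$. The rows of $A$ are $u_i^T/(\sigma_M\sqrt{\lambda_i})$, where $(\lambda_i,u_i)$ are the eigenpairs of $\mathbf R$.

### 4.1. Arbitrary dense designs

**Theorem 4.1 (Consistency).** *Let $c^x$ be continuous and strictly positive definite on a rectangle, and let $\mathbf x_1,\mathbf x_2,\dots$ be distinct and dense. Arrange the $\lambda_i$ in decreasing order. For every $\delta$ in the reproducing kernel Hilbert space $\mathcal H$ of $c^x$, we have $\sup_{\theta\in C}\rho(\theta,\theta^*)\to0$ in probability.*

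This does not conflict with the usual nonidentifiability argument. A draw of $f^M(\cdot,\theta)-f^M(\cdot,\theta^*)$ almost surely lies outside $\mathcal H$, so a discrepancy in $\mathcal H$ cannot absorb it.

### 4.2. Matérn emulators

Let the design be a regular grid of $n$ points on the $d$-dimensional unit torus. Let $c^x$ be stationary, with Fourier coefficients of order $(1+|\xi|)^{-2\nu-d}$ for some $\nu>0$. Take $u_1,\dots,u_n$ to be the real Fourier basis, ordered by $|\xi|$, so that $\lambda_i\asymp ni^{-1-2\nu/d}$. For $s,B_0>0$, identify $\delta$ with its values on the grid and define
$$
\mathcal D_s=\Big\{\delta:\ \sum_{i>M}\langle\delta,u_i\rangle^2\le B_0^2\,nM^{-2s/d}\ \text{ for all integers }M\ge1\Big\}.
$$
By Jackson's inequality, this class contains a periodic Hölder ball of smoothness $s$ whose radius does not depend on $n$. Put
$$
r_n=\begin{cases}n^{-1/2+\nu/(2s+d)},&s>\nu-d/2,\\ (\log n)^{-1/2},&s=\nu-d/2,\\ 1,&s<\nu-d/2.\end{cases}
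$$

**Theorem 4.2 (Adaptive minimax rate).** *For every $s$, $B_0$ and $\beta$ there are constants $c_1,c_2>0$ such that, for all large $n$,*
$$
\inf_{\theta^*,\ \delta\in\mathcal D_s}P\big(C\subset B(\theta^*,c_1r_n)\big)\ge1-2\beta,\qquad 
\inf_{\hat\theta}\ \sup_{\theta^*,\ \delta\in\mathcal D_s}P\big(\rho(\hat\theta,\theta^*)\ge c_2r_n\big)\ge\frac13 .
$$

The set does not depend on $s$, $B_0$ or $\sigma_0$. A single confidence set is thus valid for all discrepancies and rate optimal on all these classes. Some of the classes on which it shrinks to a point contain discrepancies rougher than the computer model.

## 5. Concluding remarks

We have shown that valid and rate optimal inference on a physical calibration parameter does not require a prior for the discrepancy. It is enough that the discrepancy be independent of a computer model with known law. For a fixed computer model, a symmetry of the error law is enough for validity.

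Some assumption of this kind is necessary, as Section 1 explains, and it determines what coverage means. Under (E), the probability is averaged over the computer model, so the emulator must be credible. In the third construction, it is averaged over the errors and the prior for $\theta^*$. We have not optimized the constants or studied numerical performance. The best asymptotic constant, and the effect of estimating the emulator covariance from few runs, remain open.

## Appendix A. Proofs

**Proof of Theorem 2.1.** Condition on $e$. For distinct $j,l\in\{0,\dots,J\}$ define
$$
R_{jl}=\rho\big(T(e+f_j(\theta_j)+f_l(\theta_l),f_j,f_l),\theta_j\big),
$$
with independent random numbers for each ordered pair. By (P), the law of this array is unchanged when the indices are permuted. Also $R_{0j}=\rho(\hat\theta_j,\theta^*)$ and $R_{j0}=R_j$.

Let $E_j$ be the event that $R_{jl}>R_{lj}$ for all $l\ne j$. These $J+1$ events are disjoint and equally likely. Since $E_0=\{\theta^*\notin C\}$, the first claim follows.

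If $\theta\in C$, then $\rho(\theta,\theta^*)\le R_{j0}+R_{0j}$ for some $j$. Each of these $2J$ variables has the law of $R_{01}$, so a union bound gives the second claim. ∎

**Proof of Corollary 2.2.** The first inequality follows from Theorem 2.1 with $J=\lceil1/\alpha\rceil-1<1/\alpha$.

For the converse, let $C'(y,f)$ be a set as in the definition of $h_1$, with diameter bound $h$. Given $w=f_0(\theta_0)+f_1(\theta_1)+e$, compute $C_t=C'(w-f_1(t),f_0)$ for each $t\in\Theta$. The vector $e+f_1(\theta_1)-f_1(t)$ is independent of $(f_0,\theta_0)$. Hence all the $C_t$ contain $\theta_0$ with probability at least $1-|\Theta|\alpha$. The set $C_{\theta_1}$ has diameter at most $h$ with probability at least $1-\beta$. On both events, any point of the $C_t$ with the smallest diameter is within $h$ of $\theta_0$. ∎

**Proof of Lemma 2.3.** The first case is immediate.

In the second, stationarity shows that $G(\cdot-V)$ has the law of $G$ given $V$. It is therefore independent of the uniform point $\theta^*+V$. Its value at that point is $G(\theta^*)$, so the data are unchanged.

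In the third, the conditional law of $U_0e$ given all the $U_j$ and $\theta_j$ is the law of $e$. The pairs $(U_jf,\theta_j)$ are i.i.d., and $U_0y=U_0f(\theta^*)+U_0e$. ∎

**Proof of Lemma 2.4.** Write $P_tq(z)=\mathrm Eq(z+\sqrt t\,\zeta)$ with $\zeta\sim N(0,I_m)$. Then $L(\theta^*)=q(z)$ and $\mathrm EL(\theta)=P_{\rho^2(\theta,\theta^*)}q(z)$. If $q$ is superharmonic, its spherical means about $z$ are at most $q(z)$, so $P_tq\le q$. Markov's inequality then gives the probability bound.

Conversely, since $\Theta$ is connected, the assumed inequality gives $P_tq\le q$ for all small $t$. Let $\varphi\ge0$ be smooth with compact support $S$. Since $P_t\varphi-\varphi\ge0$ outside $S$, we have $\int_Sq\,(P_t\varphi-\varphi)\le0$. Dividing by $t$ and letting $t\downarrow0$ shows that the distributional Laplacian of $q$ is nonpositive. So $q$ agrees almost everywhere with a superharmonic function $\tilde q$. Both functions are lower semicontinuous and dominate their Gaussian averages. Hence both equal $\lim_{t\downarrow0}P_tq$ everywhere, and $q=\tilde q$.

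If $q$ were integrable, $P_tq\le q$ would force $P_tq=q$ almost everywhere, because the integrals agree. Taking Fourier transforms would give $q=0$. ∎

The size bounds use two lemmas. The first is a standard argument for fractional posteriors; compare [22].

**Lemma A.1.** *Let $\varpi$ be a probability measure and let $X(t)$ be a jointly measurable positive random function. Suppose that $\mathrm EX(t)\le e^{-a(t)}$ and $\mathrm EX(t)^{-1}\le e^{b(t)}$, where $a$ and $b$ are finite and nonnegative. Let $\Pi\propto X\varpi$. Then for every measurable set $U$,*
$$
\mathrm E\,\Pi(U)\le\Big(\int_Ue^{-a}d\varpi\Big/\int e^{-b}d\varpi\Big)^{1/2}.
$$

*Proof.* Put $Z=\int e^{-b}d\varpi$. Jensen's inequality for the probability measure $e^{-b}\varpi/Z$ gives
$$
\Big(\int Xd\varpi\Big)^{-1}\le Z^{-2}\int X^{-1}e^{-2b}d\varpi .
$$
The right side has expectation at most $1/Z$. In particular, $0<\int Xd\varpi<\infty$ almost surely. By $\Pi(U)\le\Pi(U)^{1/2}$ and the Cauchy–Schwarz inequality,
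$$
\{\mathrm E\,\Pi(U)\}^2\le\mathrm E\int_UXd\varpi\cdot\mathrm E\Big(\int Xd\varpi\Big)^{-1}\le Z^{-1}\int_Ue^{-a}d\varpi.\qquad∎
$$

**Lemma A.2.** *For $z,V\in\mathbb R^k$ let $X=\|z\|^2/\|z+V\|^2$.*

(a) *If $z\ne0$ is fixed, $V\sim N(0,t^2I_k)$ and $k\ge4$, then*
$$
\mathrm EX\le\big(1+(k-4)t^2/\|z\|^2\big)^{-1},\qquad \mathrm EX^{-1}=1+kt^2/\|z\|^2 .
$$

(b) *If $V$ is fixed, $z\sim N(0,S)$ with $(\tau/\kappa)I_k\preceq S\preceq\tau I_k$, and $k\ge40\kappa^2$, then*
$$
\mathrm EX\le1-\frac{\min\{1,\|V\|^2/\tau\}}{2(k+1)},\qquad \mathrm EX^{-1}\le1+\|V\|^2/\tau .
$$

*Proof.* (a) The second formula is immediate. For the first we may take $t>0$. Use $\|r\|^{-2}=\int_0^\infty e^{-x\|r\|^2}dx$ and substitute $u=x/(1+2xt^2)$:
$$
\mathrm E\|z+V\|^{-2}=\int_0^\infty(1+2xt^2)^{-k/2}e^{-x\|z\|^2/(1+2xt^2)}dx=\int_0^{1/(2t^2)}(1-2ut^2)^{k/2-2}e^{-u\|z\|^2}du .
$$
Since $1-x\le e^{-x}$, the last integral is at most $\{\|z\|^2+(k-4)t^2\}^{-1}$.

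(b) We may take $V\ne0$. Put $w=\|V\|^2$, $Z=\|z\|^2$, $\eta=\langle z,V\rangle/\|V\|$ and $Q=Z-\eta^2$. Averaging over $\pm z$ gives
$$
\mathrm EX=\mathrm E\frac{Z(Z+w)}{(Z+w)^2-4w\eta^2}=\mathrm E\,\frac Z{Z+w}\Big\{1+\frac{4w\eta^2}{(Z-w)^2+4wQ}\Big\}.
$$
Since $Q\le Z$, the last denominator is at least $(Q/Z)(Z+w)^2$. Therefore
$$
\mathrm EX\le1-\mathrm E\frac w{Z+w}+4\,\mathrm E\frac{w\eta^2}{Q(Q+w)} . \tag{A.1}
$$
Let $u=w/(k\tau+w)$. By Jensen's inequality, $\mathrm E\{w/(Z+w)\}\ge u$.

Next, $\mathrm E\eta^4\le3\tau^2$, and $Q$ stochastically dominates $\tau\chi/\kappa$ with $\chi\sim\chi^2_{k-1}$. Also $w/(\tau\chi/\kappa+w)\le u\max\{1,\kappa k/\chi\}$. By the Cauchy–Schwarz inequality, the last term of (A.1) is at most
$$
4\sqrt3\,\kappa u\,\big(\mathrm E\chi^{-2}+\kappa^2k^2\,\mathrm E\chi^{-4}\big)^{1/2}.
$$
Here $\mathrm E\chi^{-2}=\{(k-3)(k-5)\}^{-1}$ and $\mathrm E\chi^{-4}=\{(k-3)(k-5)(k-7)(k-9)\}^{-1}$. For $k\ge40$ the sum in parentheses is at most $4\kappa^2/k^2$. The last term of (A.1) is thus at most $14\kappa^2u/k\le u/2$. This gives $\mathrm EX\le1-u/2$, and $u\ge\min\{1,w/\tau\}/(k+1)$.

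Finally, symmetry gives $\mathrm EX^{-1}=1+w\,\mathrm EZ^{-1}\le1+w\kappa/\{(k-2)\tau\}\le1+w/\tau$. ∎

**Proof of Theorem 2.5.** (a) Condition on $e,\theta_0,\theta_1$, and consider the posterior (2.3) based on $y_1$. At $(\theta,\theta')$, the transformed residual has law $N(z,\varrho^2I)$, where
$$
\varrho^2=\rho^2(\theta,\theta_0)+\rho^2(\theta',\theta_1).
$$
Let $X$ be the value of $q$ at this residual divided by $q(z)$, and put
$$
H(t)=\sum_b\log\Big(1+\frac{k-4}k\,\frac{t^2}{v_b}\Big).
$$
The blocks are independent and $(k-4)/k\ge1/3$. Lemma A.2(a) therefore gives
$$
\mathrm EX\le e^{-H(\varrho)},\qquad \mathrm EX^{-1}\le e^{H(\sqrt3\varrho)}.
$$
The function $H$ is increasing and convex in $\log t$. Its slope in that variable at $t=h$ is at least $2N(h;v)/3\ge2K/3$. Hence
$$
H(\varrho)\ge H(h)+\tfrac23Ki\log2\qquad\text{when }\varrho>2^ih. \tag{A.2}
$$

Apply Lemma A.1 with $\varpi=\pi\otimes\pi$ and $U=\{\varrho>2h\}$. The denominator is at least
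$$
e^{-H(h)}\,\pi\big(B(\theta_0,h/\sqrt6)\big)\,\pi\big(B(\theta_1,h/\sqrt6)\big).
$$
Split $U$ into the shells $2^ih<\varrho\le2^{i+1}h$, $i\ge1$. By (A.2) and (2.4),
$$
\{\mathrm E\,\Pi(U)\}^2\le\sum_{i\ge1}2^{-2Ki/3}\big(\sqrt6\,\Lambda\,2^{i+1}\big)^{2p}\le2^{1-2K/3}(10\Lambda)^{2p}=\frac{2\beta^2}{9J^2}.
$$
The second inequality uses $2K/3\ge2p+1$. Thus $P(\rho(\hat\theta_1,\theta^*)>2h)\le\beta/(2J)$, and Theorem 2.1 gives the claim.

(b) Blocks with $\mathrm Ev_b=\infty$ may be omitted. Put
$$
w_b=\frac{h^2}{h^2+\mathrm Ev_b},\qquad W=\sum_bw_b,\qquad t_b=\frac{h^2+v_b}{h^2+\mathrm Ev_b}.
$$
The Cauchy–Schwarz inequality gives $N(h;v)=\sum_bw_b/t_b\ge W^2/\sum_bw_bt_b$. Since $\mathrm Et_b=1$, Markov's inequality shows that $N(h;v)\ge\beta W\ge K$ with probability at least $1-\beta$. Now apply (a). ∎

**Proof of Theorem 2.6.** Coverage follows from Theorem 2.1 and Lemma 2.3.

Condition on $\theta_0,\theta_1$. Sign changes preserve block norms, so the transformed residual at $(\theta,\theta')$ may be replaced by $z+V$, where
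$$
V=\Delta+S\Delta',\qquad \Delta=A\{f(\theta_0)-f(\theta)\},\qquad \Delta'=A\{f(\theta_1)-f(\theta')\}.
$$
Here $S$ is a diagonal matrix of independent uniform signs, independent of $z$. In each block, $\mathrm E\|V_b\|^2=\|\Delta_b\|^2+\|\Delta'_b\|^2$. By symmetry of the cross term, $\|V_b\|\ge\|\Delta_b\|$ with probability at least $1/2$.

Let $X=q(z+V)/q(z)$. Lemma A.2(b) and independence of the blocks give
$$
\mathrm EX\le\exp\Big\{-\frac{D(\theta,\theta_0)}{4(k+1)}\Big\},\qquad \mathrm EX^{-1}\le\exp\{\bar D(\theta,\theta_0)+\bar D(\theta',\theta_1)\}.
$$
By Lemma A.1, $P(D(\hat\theta_1,\theta^*)>t)\le\exp\{\Gamma-t/(8k+8)\}$. For $t=8(k+1)\{\Gamma+\log(2J/\beta)\}$ this bound equals $\beta/(2J)$. Apply Theorem 2.1 with $h=\omega(t)$, and average over the errors. ∎

**Proof of Theorem 2.7.** (a) Let $P_\theta$ be the joint law of $(f,y)$. Conditioning on $f$ gives
$$
\mathrm{KL}(P_\theta\|P_{\theta'})=\tfrac12\rho^2(\theta,\theta')\,\sigma_M^2\,\mathrm{tr}(\mathbf R\Sigma^{-1})=\tfrac12\rho^2(\theta,\theta')\,\mathcal I_0 .
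$$
Let $r$ be the minimum in the statement. By comparison of volumes, the concentric ball of radius $r$ contains at least $8^p$ points at mutual Euclidean distances at least $r/8$. Each has divergence at most $a^2r^2\mathcal I_0/2\le p/4$ from the center. By Fano's inequality, every rule for identifying the point has average error probability at least
$$
1-\frac{p/4+\log2}{p\log8}>\frac12 .
$$
An estimate with $\rho$-error less than $r/(16a)$ identifies the point, which proves the claim.

(b) Let $M=\lceil2K/\beta\rceil$ and $h^2=2kK/(\beta\mathcal I_l)$. We have $\mathrm Ev_b\le\tau_{kb}$. If $\tau_{kM}\le h^2$, the first $M$ blocks give $N(h;\mathrm Ev)\ge M/2\ge K/\beta$. Otherwise, monotonicity of the $\tau_i$ gives
$$
N(h;\mathrm Ev)\ge\frac{h^2}2\sum_{b>M}\frac1{\tau_{kb}}\ge\frac{h^2\mathcal I_l}{2k}=\frac K\beta .
$$
In both cases Theorem 2.5(b) applies. ∎

**Proof of Theorem 3.1.** The modified $T$ is still a two-model estimator, so Theorem 2.1 gives the coverage.

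Condition on $e,\theta_0,\theta_1$. Then $Ay_1=\hat G_0(\theta_0)+\hat G_1(\theta_1)+z'$ with $z'=z+\zeta$. The vector $\zeta$ is independent of $(\hat G_0,\hat G_1)$ and has i.i.d. centered normal coordinates of variance at most $2\varepsilon^2\le h^2/2$. Let $v'_b=\|z'_b\|^2/k$.

Independently across blocks, $\|\zeta_b\|^2/k\le h^2$ with probability at least $1/2$. On that event, $h^2+v_b'\le3(h^2+v_b)$. The Chernoff bound for independent variables in $[0,1]$ then gives
$$
P\big(N(h;v')<N(h;v)/12\big)\le e^{-N(h;v)/16}\le e^{-3K/2}\le\beta/(2J).
$$

Now condition on a value of $\zeta$ with $N(h;v')\ge2K$. The residual at $(\theta,\theta')$ has law $N(z',\hat\varrho^2I)$, where $\varrho^2-8\varepsilon^2\le\hat\varrho^2\le\varrho^2$. If $\varrho>2^ih$ with $i\ge1$, then $\hat\varrho\ge\varrho/\sqrt2\ge2^{i/2}h$. Define $H$ using $v'$. Its slope at $h$ is at least $4K/3$, so (A.2) holds with $H(\hat\varrho)$ on the left. The denominator bound also holds, because $\hat\varrho\le\varrho$.

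As in the proof of Theorem 2.5, the error exceeds $2h$ with conditional probability at most $\beta/(2J)$. The total probability is at most $\beta/J$, and Theorem 2.1 completes the proof. ∎

**Proof of Theorem 4.1.** We first show that $\lambda_i\to\infty$ for each fixed $i$. Choose $i$ distinct points and small disjoint neighborhoods of them. For any $t$ and large $n$, each neighborhood contains $t$ design points. The normalized indicators of these $i$ groups are orthonormal. The compression of $\mathbf R$ to their span is $t$ times a matrix close to the positive definite correlation matrix of the chosen points. By the min–max principle, $\lambda_i$ is at least a constant times $t$.

Next, $\delta^T\mathbf R^{-1}\delta\le\|\delta\|_{\mathcal H}^2$. So for every fixed $M$ and all large $n$,
$$
\sum_{b\le M}\mathrm Ev_b\le\frac{\|\delta\|_{\mathcal H}^2+\sigma_0^2\sum_{i\le kM}\lambda_i^{-1}}{k\sigma_M^2}\le c_0,
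$$
where $c_0$ does not depend on $M$. Jensen's inequality gives $N(h;\mathrm Ev)\ge Mh^2/(h^2+c_0/M)$. For any $h$ and $\beta$, this exceeds $K/\beta$ when $M$ is large. Apply Theorem 2.5(b). ∎

**Proof of Theorem 4.2.** Put $M_n=n^{d/(2s+d)}$. Let $M\le M_n$ be a multiple of $k$, with $n$ large enough that $2M_n\le n$. For $\delta\in\mathcal D_s$,
$$
\frac1M\sum_{M<i\le2M}\mathrm Ez_i^2\lesssim M^{2\nu/d}\big(M^{-2s/d}+M/n\big)\lesssim M^{2(\nu-s)/d}.
$$
By Jensen's inequality, there is a constant $c_0$ such that the blocks in this range contribute at least
$$
\frac Mk\cdot\frac{h^2}{h^2+c_0M^{2(\nu-s)/d}} \tag{A.3}
$$
to $N(h;\mathrm Ev)$.

If $s>\nu-d/2$, take $M\asymp M_n$, and take $h^2$ to be a large multiple of $M^{2(\nu-s)/d-1}\asymp r_n^2$. Then (A.3) exceeds $K/\beta$ for large $n$. If $s=\nu-d/2$ and $h\le1$, summing (A.3) over $M=k,2k,4k,\dots$ up to $M_n$ gives $N(h;\mathrm Ev)\gtrsim h^2\log n$. In both cases Theorem 2.5(b) gives the upper bound. In the third case it holds because $\rho$ is bounded.

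For the lower bound, let $\zeta_1,\zeta_2,\dots$ be i.i.d. standard normal, and draw
$$
\delta=\sum_{i\le n}\big(\gamma n\,i^{-1-2s/d}\big)^{1/2}\zeta_iu_i .
$$
The variable $W=\sup_MM^{-1}\sum_{i\le M}\zeta_i^2$ is finite almost surely. Summing over dyadic ranges shows that $\sum_{i>M}\langle\delta,u_i\rangle^2\lesssim\gamma WnM^{-2s/d}$ for all $M$. So a small $\gamma>0$, not depending on $n$, gives $P(\delta\notin\mathcal D_s)\le1/6$.

Under this prior $e$ is centered Gaussian, and
$$
\mathcal I_0\lesssim\sum_{i\le n}\min\big\{i^{2(s-\nu)/d},\,n\,i^{-1-2\nu/d}\big\}\lesssim r_n^{-2}.
$$
By Theorem 2.7(a), every estimator has, for some $\theta^*$, error at least $c_2r_n$ with probability at least $1/2$ under the prior. Removing the event $\{\delta\notin\mathcal D_s\}$ leaves probability at least $1/3$. ∎

## References

[1] M. Bachmayr, A. Cohen and G. Migliorati, *Representations of Gaussian random fields and approximation of elliptic PDEs with lognormal coefficients*, J. Fourier Anal. Appl., 24 (2018).

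[2] R. F. Barber, E. J. Candès, A. Ramdas and R. J. Tibshirani, *Predictive inference with the jackknife+*, Ann. Statist., 49 (2021).

[3] J. Brynjarsdóttir and A. O'Hagan, *Learning about physical parameters: the importance of model discrepancy*, Inverse Problems, 30 (2014).

[4] R. H. Byun, D. Yoon and W. Chang, *Prediction uncertainty controlled computer model calibration*, arXiv:2610.31163.

[5] E. Candès, Y. Fan, L. Janson and J. Lv, *Panning for gold: model-X knockoffs for high dimensional controlled variable selection*, J. R. Stat. Soc. B, 80 (2018).

[6] B. C. Csáji, M. C. Campi and E. Weyer, *Sign-perturbed sums: a new system identification approach for constructing exact non-asymptotic confidence regions in linear regression models*, IEEE Trans. Signal Process., 63 (2015).

[7] A. Datta and M. L. Stein, *Consistent infill estimability of the regression slope between Gaussian random fields under spatial confounding*, arXiv:2506.09267.

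[8] P. Grünwald, *The e-posterior*, arXiv:2301.01335.

[9] M. Gu and L. Wang, *Scaled Gaussian stochastic process for computer model calibration and prediction*, SIAM/ASA J. Uncertain. Quantif., 6 (2018).

[10] M. Gu, F. Xie and L. Wang, *A theoretical framework of the scaled Gaussian stochastic process in prediction and calibration*, SIAM/ASA J. Uncertain. Quantif., 10 (2022).

[11] L. Guan, *A conformal test of linear models via permutation-augmented regressions*, Ann. Statist., 52 (2024).

[12] X. Huang, *The spatial confounding endgame: resolution, roughness, and the limits of effect estimation*, arXiv:2611.38577.

[13] M. C. Kennedy and A. O'Hagan, *Bayesian calibration of computer models*, J. R. Stat. Soc. B, 63 (2001).

[14] A. Lapidoth, *Nearest neighbor decoding for additive non-Gaussian noise channels*, IEEE Trans. Inform. Theory, 42 (1996).

[15] J. Li and S. Xiong, *Bayesian calibration of computer experiments and extrapolation*, arXiv:2611.29567.

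[16] J. Neyman and E. L. Scott, *Consistent estimates based on partially consistent observations*, Econometrica, 16 (1948).

[17] M. Plumlee, *Bayesian calibration of inexact computer models*, J. Amer. Statist. Assoc., 112 (2017).

[18] M. Plumlee, *Computer model calibration with confidence and consistency*, J. R. Stat. Soc. B, 81 (2019).

[19] C. M. Stein, *Estimation of the mean of a multivariate normal distribution*, Ann. Statist., 9 (1981).

[20] R. Tuo and C. F. J. Wu, *Efficient calibration for imperfect computer models*, Ann. Statist., 43 (2015).

[21] F. Xie and Y. Xu, *Bayesian projected calibration of computer models*, J. Amer. Statist. Assoc., 116 (2021).

[22] T. Zhang, *From ε-entropy to KL-entropy: analysis of minimum information complexity density estimation*, Ann. Statist., 34 (2006).
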